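\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Syzygy bundles and the postulation of curves]{On the Harder--Narasimhan filtration of syzygy bundles and the postulation of general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be an ample divisor on a smooth complex projective variety of dimension at least two. We prove that, for any polarisation and $d\gg0$, the Harder--Narasimhan filtration of the syzygy bundle $M_{\cO(dD)}$ consists of syzygy sheaves $M_{\cO(dD-E)}$, and we compute the limit of its polygon. In dimension at least three the same method gives the asymptotic Hilbert function of a general union of curves from any free family. To leading order, fixed divisors are the only obstruction to maximal rank.
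\end{abstract}

\maketitle

Let $X$ be a smooth complex projective variety of dimension $n\geq2$. To a line bundle $\cL$ on $X$ one attaches its \emph{syzygy sheaf}
\[
M_\cL=\ker\big(H^0(X,\cL)\otimes\cO_X\to\cL\big),
\]
which is a vector bundle if $\cL$ is globally generated. An effective divisor $E$ gives an inclusion $M_{\cL(-E)}\subset M_\cL$. Throughout, we fix an ample divisor $D$.

On curves, the stability of syzygy bundles is a basic tool in the study of normal generation \cite{Butler}. In higher dimension, $M_{\cO(dD)}$ is slope stable with respect to $D$ for $d\gg0$, by Ein, Lazarsfeld and Mustopa \cite{ELM} on surfaces and by Rekuski \cite{Rekuski} for very ample $D$ in general. Mondal \cite{Mondal} treats sheaves of higher rank on surfaces. Other polarisations are the subject of \cite[Problem 2.5]{ELM}. Devey, Hering, Jochemko and S\"u\ss{} \cite{DHJS} discovered that stability can then fail. Their destabilising subsheaves have the form $M_{\cO(dD-E)}$, and they announce that on a toric variety the subsheaf of maximal slope always has this form. Whether such subsheaves detect instability on curves was asked by Mistretta and Stoppino \cite{MS}.

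We describe the instability of $M_{\cO(dD)}$ on an arbitrary $X$. The first example of \cite{DHJS}, where $M_{\cO(dD-E)}$ destabilises for $d>17$, already shows what kind of answer to expect.

\begin{proposition}\label{prop:example}
Let $X$ be the blow up of $\bP^2$ at a point, with hyperplane class $H$ and exceptional curve $E$, and let $D=6H-E$. For $d\gg0$ the maximal destabilising subsheaf of $M_{\cO(dD)}$ with respect to $-K_X$ is $M_{\cO(dD-E_d)}$, where the classes $E_d/d$ converge to $(17-12\sqrt2)E$.
\end{proposition}

For classes in $N^1(X)_\bR$ we write $B\leq B'$ if $B'-B$ is pseudoeffective. The general answer is expressed by the following function of a real curve class $\gamma$:
\begin{equation}\label{eq:Phi}
\Phi(\gamma)=\max\{\vol(B)-B\cdot\gamma \mid 0\leq B\leq D\}.
\end{equation}

\begin{theorem}\label{thm:HN}
Let $A$ be an ample polarisation on $X$.
\begin{enumerate}
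\item For $d\gg0$, every non-zero term of the Harder--Narasimhan filtration of $M_{\cO(dD)}$ equals $M_{\cO(dD-E)}$ for a divisor $E$, effective or zero, such that $|dD-E|$ has no fixed component. The same holds for every non-zero saturated subsheaf of maximal slope.
\item For every $t>0$,
\[
\lim_{d\to\infty}\ \max_{\cF\subset M_{\cO(dD)}}\left(\frac{n!\rk\cF}{d^n}+t\,\frac{c_1(\cF)\cdot A^{n-1}}{d}\right)=\Phi(tA^{n-1}).
\]
\end{enumerate}
\end{theorem}

By (1), stability and semistability can be tested on syzygy sheaves of line bundles. By (2) and Legendre duality, the rescaled Harder--Narasimhan polygons converge to the upper boundary of the convex hull of the points $(\vol(B),-B\cdot A^{n-1})$ with $0\leq B\leq D$. On a surface the maximum in \eqref{eq:Phi} can be found explicitly.

\begin{theorem}\label{thm:surface}
If $n=2$, then $\Phi(2\tau A)=\max\{0,\vol(D-\tau A)-\tau^2A^2\}$ for $\tau>0$. Let $\tau_0>0$ be the solution of $\vol(D-\tau_0A)=\tau_0^2A^2$, and write the maximal destabilising subsheaf as $M_{\cO(dD-E_d)}$, as in Theorem~\ref{thm:HN}. Then $E_d/d$ converges numerically to the negative part of the Zariski decomposition of $D-\tau_0A$.
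\end{theorem}

The inequality behind Theorem~\ref{thm:HN} also solves an interpolation problem. Hartshorne and Hirschowitz \cite{HH} proved that general lines in $\bP^n$, $n\geq3$, impose conditions of maximal rank on the forms of each degree. Alexander and Hirschowitz \cite{AH} proved an asymptotic analogue for multiple points on any variety. For curves on an arbitrary variety, maximal rank can fail even asymptotically, and $\Phi$ measures the failure.

A \emph{free family} is a smooth family $\cC\subset\cT\times X$ of connected projective curves over a smooth irreducible variety $\cT$, such that the projection $\cC\to X$ is smooth. Smooth complete intersections and smooth free rational curves give examples. We call the family \emph{spanning} if, for every $x\in X$, the tangent lines of the members through $x$ span $T_xX$. If $\alpha$ is the class of a member, we set
\[
t_-=\min\left\{\frac{D^n}{D\cdot\alpha},\ \inf_E\frac{nD^{n-1}\cdot E}{E\cdot\alpha}\right\},\qquad t_+=\inf\{t>0\mid\Phi(t\alpha)=0\},
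\]
where $E$ runs over the effective divisors with $E\cdot\alpha>0$.

\begin{theorem}\label{thm:curves}
Let $n\geq3$, and let $Z$ be the union of $N=N(d)$ general members of a free family of class $\alpha$, where $n!N/d^{n-1}\to t>0$. Consider the restriction map $\res\colon H^0(X,\cO(dD))\to H^0(Z,\cO_Z(dD))$.
\begin{enumerate}
\item The kernel of $\res$ has dimension $\Phi(t\alpha)\,d^n/n!+o(d^n)$.
\item For $d\gg0$, the map $\res$ is surjective if $t<t_-$, and it is not surjective if $t>t_-$.
\item For $d\gg0$, the map $\res$ is not injective if $t<t_+$, and it is injective if $t>t_+$ and the family is spanning.
\end{enumerate}
Moreover, $t_-=t_+$ if and only if every effective divisor $E$ satisfies
\begin{equation}\label{eq:criterion}
n(D\cdot\alpha)(D^{n-1}\cdot E)\geq(E\cdot\alpha)\,D^n.
\end{equation}
\end{theorem}

On a surface, \eqref{eq:criterion} is the necessary condition for stability found in \cite{DHJS}. Our bounds on $d$ are not effective, and at $t=t_\pm$ we determine the rank of $\res$ only up to $o(d^n)$.

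The proofs start from a K\"ahler form satisfying a one-sided version of the equation $\omega^n=\omega\wedge\chi^{n-1}$. This is the $J$-equation if $n=2$, and one of the equations of Fang, Lai and Ma \cite{FLM} in general. The unstable case of such equations was studied by Datar, Mete and Song \cite{DMS}, and $t_+$ is an analogue of their minimal slope. We pass from K\"ahler forms to linear series by Bergman functions, an idea taken from Donaldson's work \cite{Donaldson}.

\section*{Proofs of the theorems}

The classes $0\leq B\leq D$ form a compact set, so $\Phi$ is continuous and non-negative. We shall use three standard properties of the volume.
\begin{itemize}
\item[(V1)] If $B_d$ are divisors with $B_d/d\to B$, then $\limsup n!\,h^0(B_d)/d^n\leq\vol(B)$. Given $0\leq B\leq D$, we can choose such $B_d$ with $B_d$ and $dD-B_d$ effective and $n!\,h^0(B_d)/d^n\to\vol(B)$. Both statements follow from the continuity of the volume \cite[\S2.2]{Lazarsfeld}.
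\item[(V2)] Let $\theta$ be a pseudoeffective $(1,1)$-class, $\nu\colon Y\to X$ a smooth projective modification and $H$ an ample class on $Y$. Then $(\nu^*\theta\cdot H^{n-1})^n\geq\vol(\theta)(H^n)^{n-1}$. This is the Khovanskii--Teissier inequality combined with Fujita approximation \cite{Boucksom}.
\item[(V3)] If $B\in N^1(X)_\bR$ is big, there are modifications $\nu$ and ample $\mathbb Q$-divisors $H\leq\nu^*B$ for which $H^n$ and $\nu^*B\cdot H^{n-1}$ are both arbitrarily close to $\vol(B)$ \cite[Theorem 4.1]{BDPP}.
\end{itemize}

\begin{proposition}\label{prop:form}
Let $\chi$ be a Hermitian form on $X$ such that $\Theta=\chi^{n-1}$ is closed and represents a real curve class $\gamma$. If $b\int_X\chi^n>\Phi(\gamma)$, then there is a K\"ahler form $\omega\in c_1(D)$ with
\[
\omega^n\leq\omega\wedge\Theta+b\chi^n.
\]
\end{proposition}

\begin{proof}
Fix $b'<b$ with $b'\int\chi^n>\Phi(\gamma)$. For a positive $(1,1)$-form $\omega$ with eigenvalues $\lambda_i$ relative to $\chi$, put
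\[
p=\frac{\omega^n}{\chi^n}=\prod_i\lambda_i,\qquad m=\frac{\omega\wedge\Theta}{\chi^n}=\frac1n\sum_i\lambda_i,\qquad f_\epsilon=\log\frac{p}{m^{1-\epsilon}+b'}\quad(0\leq\epsilon<1).
\]
The function $f_\epsilon$ is strictly increasing in each $\lambda_i$, and it tends to $-\infty$ at the boundary of the positive orthant. It is concave, because $1/p$ and $m/p$ are log-convex, and hence so is $(m/p)^{1-\epsilon}(1/p)^\epsilon+b'/p$. Being symmetric, it is also concave as a function of $\omega$.

\emph{Step 1. For $\epsilon>0$ there is a K\"ahler form $\omega_\epsilon\in c_1(D)$ such that $f_\epsilon(\omega_\epsilon)$ is a constant $c_\epsilon$.}
Fix a K\"ahler form $\omega_0\in c_1(D)$. As $\epsilon>0$, the function $f_\epsilon$ tends to $+\infty$ along rays, and also when a single eigenvalue tends to infinity. So $0$ is a $\mathcal C$-subsolution, in the sense of Sz\'ekelyhidi, of the equation $f_\epsilon(\omega_0+dd^cu)=h$ for every smooth $h$. By \cite[Theorem 2]{Szekelyhidi}, which holds on compact Hermitian manifolds, solutions with $\sup u=0$ satisfy an a priori $C^{2,\beta}$ bound.

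Apply the continuity method to
\[
f_\epsilon(\omega_0+dd^cu_s)=(1-s)f_\epsilon(\omega_0)+a_s,\qquad 0\leq s\leq1,\quad a_s\in\bR.
\]
Evaluation at the extrema of $u_s$ gives $|a_s|\leq\sup|f_\epsilon(\omega_0)|$, so the a priori bound gives closedness. The linearisation in $u$ has index zero. By the maximum principle its kernel consists of the constants, and its image contains no non-zero constant. This gives openness.

If $c_\epsilon\leq0$ for some $\epsilon\leq b-b'$, then $p\leq m^{1-\epsilon}+b'\leq m+b$ and we are done. Assume therefore that $c_\epsilon>0$ for all small $\epsilon$.

\emph{Step 2. There is a big $(1,1)$-class $\theta$ such that $c_1(D)-\theta$ is pseudoeffective and $\vol(\theta)-\theta\cdot\gamma>\Phi(\gamma)$.}
Let $T$ be a weak limit of the $\omega_\epsilon$ as $\epsilon\to0$, and let $S=\langle T\rangle$ be its non-pluripolar part \cite[\S1]{BEGZ}. The currents $S$ and $T-S$ are closed and positive, $S$ does not charge pluripolar sets, and $S$ dominates the absolutely continuous part $T_{ac}$. Let $\theta$ be the class of $S$.

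Let $\eta>0$. On a small coordinate ball choose a form $\chi_0$ with constant coefficients such that $(1-\eta)\chi\leq\chi_0\leq\chi$. Let $K_\epsilon$ be the set of positive Hermitian forms on $\mathbb C^n$ with $f_\epsilon\geq0$, where eigenvalues are now taken relative to $\chi_0$. This set is closed, convex and stable under adding semipositive forms. On $K_\epsilon$ we have $m^n\geq p>m^{1-\epsilon}$, so $m>1$. Hence the $K_\epsilon$ decrease to $K_0$ as $\epsilon\to0$. The form $\omega_\epsilon$ takes values in $K_\epsilon$, so the mollifications of $T$ take values in $K_0$. Then so does $T_{ac}$ almost everywhere, and therefore so do the mollifications of $S$.

Write $S=dd^cu$, and choose a quadratic function $v$ with $dd^cv\in K_0$. Regularised maxima of $v-j$ and the mollifications of $u$ have complex Hessians in $K_0$, and they decrease to the locally bounded function $u_j=\max(u,v-j)$. The Bedford--Taylor convergence theorem gives
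\[
(dd^cu_j)^n\geq dd^cu_j\wedge\chi_0^{n-1}+b'\chi_0^n.
\]
Restrict this to $\{u>v-j\}$, let $j\to\infty$, and then let $\eta\to0$. By the plurifine locality of non-pluripolar products we obtain $\langle S^n\rangle\geq S\wedge\Theta+b'\chi^n$ on $X$. As $\vol(\theta)\geq\int\langle S^n\rangle$ by \cite[\S1]{BEGZ}, we conclude that $\vol(\theta)\geq\theta\cdot\gamma+b'\int\chi^n$.

\emph{Step 3. The class $\theta$ can be replaced by an algebraic class.}
Numerical and homological equivalence agree for real $1$-cycles, so some $B\in N^1(X)_\bR$ has the same degree as $\theta$ on every curve. Pseudoeffectivity in $N^1(X)_\bR$ is tested on movable curves \cite[Theorem 2.2]{BDPP}. Hence $B$ is big and $B\leq D$. For $H$ as in (V3), property (V2) gives
\[
(\nu^*B\cdot H^{n-1})^n=(\nu^*\theta\cdot H^{n-1})^n\geq\vol(\theta)(H^n)^{n-1}.
\]
In the limit, $\vol(B)\geq\vol(\theta)$. Thus $\vol(B)-B\cdot\gamma>\Phi(\gamma)$, which contradicts \eqref{eq:Phi}.
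\end{proof}

The general member $C$ of a free family avoids any given closed subset of codimension two, and its class $\alpha$ is non-negative on effective divisors. For a subspace $W\subset H^0(X,\cO(dD))$, let $W|_C$ be its image in $H^0(C,\cO_C(dD))$, and put $r(W)=\dim W|_C$ for general $C$. Both main theorems rest on the next inequality.

\begin{proposition}\label{prop:key}
Fix a free family of class $\alpha$ and numbers $t,\epsilon>0$. For $d\gg0$, every subspace $W\subset H^0(X,\cO(dD))$ satisfies
\begin{equation}\label{eq:key}
n!\dim W\leq t\,d^{n-1}r(W)+(\Phi(t\alpha)+\epsilon)\,d^n.
\end{equation}
If the family is spanning and $t>t_+$, then the last term can be omitted.
\end{proposition}

\begin{proof}
Let $\sigma$ be a smooth probability measure with compact support on $\cT$. Since $\cC\to X$ is a submersion, the average $\Theta=\int[C]\,d\sigma$ of the currents of integration is a smooth, closed, semipositive form of class $\alpha$. Let $\omega_0\in c_1(D)$ be K\"ahler. For $\eta>0$ the form $t\Theta+\eta\omega_0^{n-1}$ is positive, so it is the $(n-1)$st power of a Hermitian form. Proposition~\ref{prop:form}, applied with small $\eta$, gives a K\"ahler form $\omega\in c_1(D)$ and a volume form $\Omega$ with
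\begin{equation}\label{eq:super}
\omega^n\leq t\,\omega\wedge\Theta+\Omega,\qquad\int_X\Omega<\Phi(t\alpha)+\epsilon.
\end{equation}

Give $\cO(D)$ a metric with Chern form $\omega$, and set $\|s\|^2=\int_X|s|^2\omega^n/n!$ for sections $s$ of $\cO(dD)$. Around any point $x$ there are coordinates in which $\omega$ is Euclidean at $x$, and a frame of $\cO(D)$ with squared length $\exp(-\pi|z|^2+O(|z|^3))$. The mean value inequality on the ball $U$ of radius $d^{-2/5}$ gives, uniformly in $x$ and $s$,
\begin{equation}\label{eq:point}
|s(x)|^2\leq(1+o(1))\,d^n\int_U|s|^2\frac{\omega^n}{n!}.
\end{equation}
For a member $C$ of the family we also have
\begin{equation}\label{eq:curve}
\int_C|s|^2\omega\leq(1+o(1))\,d^{n-1}\|s\|^2.
\end{equation}
To see this, cover $C$ by charts in which $C=\{z_2=\dots=z_n=0\}$ and $\omega$ is within a factor $1+\eta'$ of the Euclidean form. Apply \eqref{eq:point} in dimension $n-1$ to the slices $z_1=\mathrm{const}$, and integrate over $z_1$ against a partition of unity. The functions of the partition vary by $o(1)$ on balls of radius $d^{-2/5}$. This gives \eqref{eq:curve} with the factor $1+O(\eta')+o(1)$, and $\eta'>0$ is arbitrary. The charts can be chosen to vary smoothly with $C$, so the estimate is uniform on the support of $\sigma$.

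Let $\beta_W=\sum|s_i|^2$ for an orthonormal basis $(s_i)$ of $W$. By \eqref{eq:point} we have $\beta_W\leq(1+o(1))d^n$. The integral $\int_C\beta_W\,\omega$ is the trace of the Hermitian form $\int_C|s|^2\omega$ on $W$. This form has rank at most $r(W)$, and \eqref{eq:curve} bounds its eigenvalues. Therefore
\begin{align*}
n!\dim W=\int_X\beta_W\,\omega^n&\leq t\int_\cT\Big(\int_C\beta_W\,\omega\Big)d\sigma+\int_X\beta_W\,\Omega\\
&\leq(1+o(1))\Big(t\,d^{n-1}r(W)+d^n\int_X\Omega\Big).
\end{align*}
Since $r(W)=O(d)$, this proves \eqref{eq:key}.

If the family is spanning, then by compactness of $X$ we can choose $\sigma$ with $\Theta$ positive. Take $t_+<t'<t$ and write $t'\Theta=\chi^{n-1}$. As $\Phi(t'\alpha)=0$, Proposition~\ref{prop:form} gives for any $b>0$ a form $\omega$ with $p\leq m+b$, in the notation of its proof. We also have $p\leq m^n$, so $p\leq(1+b)m$ everywhere. Choose $b$ with $(1+b)t'<t$, and repeat the argument with $\omega^n\leq(1+b)t'\omega\wedge\Theta$ in place of \eqref{eq:super}.
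\end{proof}

We next collect some bounds for globally generated sheaves. They are variants of classical ones. In particular, (c) is an estimate of Le Potier--Simpson type \cite[\S3.3]{HL}, arranged so that the right-hand side does not involve the rank.

\begin{lemma}\label{lem:generated}
Let $Y$ be a smooth projective $n$-fold, $H$ a very ample divisor, and $C$ the intersection of $n-1$ general members of $|H|$. Let $\cG\neq0$ be a torsion-free sheaf generated by $V\subset H^0(\cG)$. Put $e=\deg\cG|_C$, and let $m$ be the largest degree of a line subbundle of $\cG|_C$. Then $0\leq m\leq e$, and the following hold.
\begin{itemize}
\item[(a)] $h^0(\cG|_C(-y))\leq e$ for every $y\in C$.
\item[(b)] $\dim V-\rk\cG<h^0(\det\cG)$.
\item[(c)] $\dim V-\rk\cG\leq e\,q(m/H^n)\leq ne^n$, where $q$ is the polynomial defined by $\binom{a+n}{n}=1+a\,q(a)$.
\item[(d)] If $2m>e+H^n$, then $\cG$ has a saturated subsheaf of rank one whose degree on $C$ is at least $m$.
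\end{itemize}
\end{lemma}

\begin{proof}
Let $s=\rk\cG$. Quotients of $\cG|_C$ have non-negative degree, so subsheaves have degree at most $e$. A generically bijective map $\cO_C^s\to\cG|_C$ shows that $m\geq0$ and $h^0(\cG|_C)\leq s+e$. This gives (a).

General sections $v_1,\dots,v_{s-1}\in V$ are linearly independent outside a set of codimension two. So they span the kernel of the map $V\to H^0(\det\cG)$ given by $v\mapsto v\wedge v_1\wedge\dots\wedge v_{s-1}$. This gives (b).

For (c), let $\pi\colon Y\to\bP^n$ be a general linear projection, and let $\bigoplus\cO(a_i)$ be the restriction of $\pi_*\cG$ to a general line. We may take $C$ to be the preimage of this line. A non-zero map $\cO(a_i)\to\pi_*(\cG|_C)$ gives a non-zero map $\cO_C(a_iH)\to\cG|_C$, so $a_i\leq m/H^n$. Moreover,
\[
\sum_{a_i\geq0}(a_i+1)=h^0(\cG|_C)\leq s+e,\qquad\sum_{a_i\geq0}a_i=h^0(\cG|_C(-H))\leq e.
\]
The polynomial $q$ has non-negative coefficients and leading term $a^{n-1}/n!$, and it satisfies $q(0)\geq1$ and $q(1)=n$. Repeated restriction to general hyperplanes gives
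\[
h^0(\pi_*\cG)\leq\sum_{a_i\geq0}\binom{a_i+n}{n}=\sum_{a_i\geq0}\big(a_i+1+a_i(q(a_i)-1)\big)\leq s+e\,q(m/H^n).
\]

For (d), a line subbundle of degree $m$ maps non-trivially to the restriction of some Harder--Narasimhan factor $Q=\cG_i/\cG_{i-1}$ of $\cG$. By the Grauert--M\"ulich theorem \cite[Theorem 3.1.2]{HL}, consecutive Harder--Narasimhan slopes of $Q|_C$ differ by at most $H^n$. If $\rk Q\geq2$, then $Q|_C$ has a subsheaf of degree at least $2m-H^n>e$. All factors of $\cG$ have non-negative degree, so the preimage of this subsheaf in $\cG_i|_C$ has degree greater than $e$, which is impossible. Hence $Q$ has rank one and degree at least $m$. Then $\cG_1$ has slope at least $m>e/2$ and degree at most $e$, so it has rank one.
\end{proof}

In proving Theorem~\ref{thm:HN} we may assume that $A$ is very ample. We write $M=M_{\cO(dD)}$, $V=H^0(X,\cO(dD))$ and $\deg\cF=c_1(\cF)\cdot A^{n-1}$. For a saturated subsheaf $\cF\subset M$ we put
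\[
\cG=(V\otimes\cO_X)/\cF.
\]
This sheaf is torsion-free and maps onto $\cO(dD)$. So $V\subset H^0(\cG)$, and Lemma~\ref{lem:generated} applies with $\dim V-\rk\cG=\rk\cF$ and $c_1(\cG)=-c_1(\cF)$.

\begin{lemma}\label{lem:mumin}
There is a constant $c>0$ such that, for $d\gg0$, all Harder--Narasimhan slopes of $M$ lie in the interval $[-c\,d^{1-n},0)$.
\end{lemma}

\begin{proof}
The slopes are negative by Lemma~\ref{lem:generated}(c). Choose $\epsilon>0$ with $D-\epsilon A$ ample, and put $k=\lfloor\epsilon d\rfloor$. The bundle $M_{\cO(k)}$ on $\bP^n$ is semistable \cite[Corollary 2.2]{Flenner}. So is its pullback under any finite map $\pi\colon X\to\bP^n$ defined by sections of $A$ \cite[Lemma 3.2.2]{HL}, and the slope of this pullback is at least $-c\,d^{1-n}$. Each section of $\cO(dD-kA)$ defines a map $\pi^*M_{\cO(k)}\to M$.

Fix $x\in X$. As $\pi$ and the section vary, the images of these maps span a subspace of the fibre $H^0(\fm_x(dD))$ of $M$ which contains
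\[
H^0(\fm_x(A))\cdot S^{k-1}H^0(\cO(A))\cdot H^0(\cO(dD-kA)).
\]
For $d\gg0$ the sheaf $\cO(dD-kA)$ is $0$-regular with respect to $A$, so this product equals $H^0(\fm_x(A))\cdot H^0(\cO(dD-A))$. By Serre vanishing it is the whole fibre. Hence one of the sheaves $\pi^*M_{\cO(k)}$ maps non-trivially to the last Harder--Narasimhan quotient of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HN}]
We begin with (2). For $B_d$ as in (V1), the subsheaf $M_{\cO(B_d)}$ has rank $h^0(B_d)-1$ and degree at least $-B_d\cdot A^{n-1}$. This gives the lower bound.

For the upper bound, let $\cF$ be saturated and let $W\subset V$ be its fibre at a general point $x$. Thus $W$ consists of the elements of $V$ which vanish at $x$ as sections of $\cG$. Fix $k\geq1$, and let $C$ be a general complete intersection curve of members of $|kA|$. A general point $y\in C$ is joined to $x$ by a general complete intersection curve $C'$ of members of $|A|$. By Lemma~\ref{lem:generated}(a), vanishing on $C'$ imposes at most $\deg\cG$ conditions on $W\subset H^0(\cG)$. The resulting sections vanish at $y$, so vanishing on $C$ imposes at most $k^{n-1}\deg\cG$ further conditions. Hence $r(W)\leq(k^{n-1}+1)\deg\cG$. Proposition~\ref{prop:key}, with $t/(k^{n-1}+1)$ in place of $t$, gives
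\[
n!\rk\cF+t\,d^{n-1}\deg\cF\leq\left(\Phi\Big(\frac{k^{n-1}}{k^{n-1}+1}\,tA^{n-1}\Big)+\epsilon\right)d^n
\]
for $d\gg0$ and all $\cF$. Letting $k\to\infty$ proves (2).

For (1), consider any sequence of subsheaves $\cF\subset M$ as in the statement, with $d\to\infty$. It suffices to show that they have the required form along a subsequence. Let $-1/N$ be the slope of the last Harder--Narasimhan factor of $\cF$. Then
\begin{equation}\label{eq:max}
\cF\text{ maximises }\rk+N\deg\text{ among all subsheaves of }M.
\end{equation}

\emph{Step 1. The limit class.}
By \eqref{eq:max} and Lemma~\ref{lem:generated}(c) we have
\[
N\deg\cG\leq\rk\cF\leq n(\deg\cG)^n.
\]
Moreover $0<\deg\cG\leq dD\cdot A^{n-1}$, and $N\geq d^{n-1}/c$ by Lemma~\ref{lem:mumin}. As $c_1(\cG)$ is effective, we may pass to a subsequence such that
\[
n!N/d^{n-1}\to t>0,\qquad c_1(\cG)/d\to B,\qquad n!\rk\cF/d^n\to\rho>0.
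\]
Lemma~\ref{lem:generated}(b) and (V1) give $\rho\leq\vol(B)$, so $B$ is big. Put $\gamma_0=tA^{n-1}$. By (2) and \eqref{eq:max} we have $\rho-B\cdot\gamma_0=\Phi(\gamma_0)$.

Applying (2) to other polarisations $A'$, we find $\rho-B\cdot\gamma\leq\Phi(\gamma)$ for all classes $\gamma=t'(A')^{n-1}$. By the Hodge index theorem the map $A'\mapsto(A')^{n-1}$ is a local diffeomorphism on the ample cone. So the inequality holds for all $\gamma$ near $\gamma_0$. If $\delta$ lies in the dual of the pseudoeffective cone and $s>0$ is small, it follows that
\[
\Phi(\gamma_0)+sB\cdot\delta\leq\Phi(\gamma_0-s\delta)\leq\Phi(\gamma_0)+sD\cdot\delta.
\]
Hence $B\leq D$, and so $\vol(B)-B\cdot\gamma_0\leq\Phi(\gamma_0)=\rho-B\cdot\gamma_0$. We conclude that
\begin{equation}\label{eq:limit}
\rho=\vol(B)>0,\text{ and $B$ attains the maximum defining }\Phi(tA^{n-1}).
\end{equation}

\emph{Step 2. Given $\epsilon>0$, for $d\gg0$ there is a saturated subsheaf $\cG_1\subset\cG$ of rank one with $\deg(\cG/\cG_1)\leq\epsilon d$.}
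Let $0<\eta<1/4$, and take $\nu\colon Y\to X$ and $H$ as in (V3). Let $\widetilde\cG$ be $\nu^*\cG$ modulo torsion. It is generated by $V$, so $c_1(\widetilde\cG)\leq\nu^*c_1(\cG)$. Apply Lemma~\ref{lem:generated} to $\widetilde\cG$ and a very ample multiple $kH$, and let $e$ and $m$ be the numbers defined there, divided by $k^{n-1}$. Part (c) and \eqref{eq:limit} give
\[
(\vol(B)+o(1))\,d^n\leq e\,(m/H^n)^{n-1},\qquad e\leq(\nu^*B\cdot H^{n-1}+o(1))\,d.
\]
Fix $H$ with $H^n$ and $\nu^*B\cdot H^{n-1}$ sufficiently close to $\vol(B)$. Then these inequalities force $e\to\infty$ and $m\geq(1-\eta)e$ for $d\gg0$. By part (d) there is a saturated subsheaf $\widetilde\cG_1\subset\widetilde\cG$ of rank one with $c_1(\widetilde\cG/\widetilde\cG_1)\cdot H^{n-1}\leq\eta e$. Let $\cG_1\subset\cG$ be the saturated subsheaf with the same generic fibre.

The determinant of $\widetilde\cG/\widetilde\cG_1$ has no fixed component. On a further modification, the moving part $R$ of its linear system is nef. Omitting pullbacks, we have $R\cdot H^{n-1}\leq\eta e$ and $R\cdot A^{n-1}=\deg(\cG/\cG_1)$. Siu's inequality \cite[Theorem 2.2.15]{Lazarsfeld} says that $R\leq n\frac{R\cdot H^{n-1}}{H^n}H$. Therefore
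\[
\deg(\cG/\cG_1)\leq n\eta e\,\frac{B\cdot A^{n-1}}{H^n}\leq2n\eta\,(B\cdot A^{n-1})\,d,
\]
and it remains to take $\eta$ small.

\emph{Step 3. Conclusion.}
Put $e'=\deg(\cG/\cG_1)$ and $W=V\cap H^0(\cG_1)$. The space $V/W$ embeds in $H^0(\cG/\cG_1)$ and generates this sheaf. By Lemma~\ref{lem:generated}(c),
\[
\rk\cF-(\dim W-1)=\dim V/W-\rk(\cG/\cG_1)\leq n(e')^n.
\]
In particular $W\neq0$ if $\epsilon$ is small. The kernel $\cF_1\subset\cF$ of $W\otimes\cO_X\to\cG_1$ has rank $\dim W-1$ and degree at least $-\deg\cG_1=\deg\cF+e'$. So passing from $\cF$ to $\cF_1$ increases $\rk+N\deg$ by at least $e'(N-n(e')^{n-1})$. For small $\epsilon$ the second factor is positive. Now \eqref{eq:max} shows that $e'=0$, that $\rk\cF_1=\rk\cF$, and that $\cF_1$ is a maximiser too.

The image of $W\otimes\cO_X$ in $\cG_1$ has rank one, so it embeds in $\cO(dD)$. Thus $\cF_1$ is the kernel of $W\otimes\cO_X\to\cO(dD)$. Let $E$ be the fixed divisor of $W$. The subsheaf $M_{\cO(dD-E)}\subset M$ is saturated and contains $\cF_1$, and both have first Chern class $E-dD$. By maximality they have the same rank. Hence $\cF$ and $M_{\cO(dD-E)}$ both equal the saturation of $\cF_1$.
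\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
If $D-\tau A$ is big with Zariski decomposition $P+\Gamma$, then the class $P+\tau A=D-\Gamma$ shows that $\Phi(2\tau A)\geq\vol(D-\tau A)-\tau^2A^2$. If no big class attains the maximum in \eqref{eq:Phi}, then $\Phi(2\tau A)=0$ and the formula follows.

Suppose that a big class $B$ attains it. Then $B$ is nef, as otherwise its positive part would give a larger value. From $B^2\geq2\tau B\cdot A$ and the Hodge index theorem we get $B\cdot A\geq2\tau A^2$. So $Q=B-\tau A$ has positive square and positive degree, and
\[
\Phi(2\tau A)+\tau^2A^2=Q^2\leq\vol(Q)\leq\vol(D-\tau A).
\]
Thus equality holds throughout, which proves the formula. It also shows that $Q$ is nef, whence $Q\leq P$, and that $Q^2=P^2$. So $(P-Q)\cdot P=(P-Q)\cdot Q=0$, and $Q=P$ by the Hodge index theorem. In other words, $B=D-\Gamma$.

For the maximal destabilising subsheaf, the maximum in \eqref{eq:max} is zero. By \eqref{eq:limit}, every limit point of $D-E_d/d$ is a big class attaining $\Phi(2\tau A)=0$ for some $\tau>0$. By the above, $\tau=\tau_0$ and the limit point is $D-\Gamma$.
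\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Here $A=3H-E$ and $D-\tau A=(6-3\tau)H+(\tau-1)E$. For $1\leq\tau\leq2$ this expression is the Zariski decomposition. The equation $(6-3\tau)^2=8\tau^2$ has the solution $\tau_0=18-12\sqrt2$ in this interval. Now apply Theorem~\ref{thm:surface}.
\end{proof}

We turn to Theorem~\ref{thm:curves}. As $n\geq3$, general members $C_1,\dots,C_N$ of the family are disjoint. Let $U(C_1,\dots,C_N)\subset H^0(X,\cO(dD))$ be the space of sections vanishing on them, and let $u_N$ be its dimension. The difference $r_N=u_N-u_{N+1}$ is the dimension of the restriction of this space to one more general member. So $r_N$ is non-increasing in $N$, and $r_0=O(d)$. We call $N$ \emph{stationary} if $r_N=r_{N+1}$. The following lemma adapts an argument which Nenashev \cite{Nenashev} and Taveira Blomenhofer and Casarotti \cite{BC} used in the presence of a group action.

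\begin{lemma}\label{lem:stationary}
If $N$ is stationary, there is a subspace $W\subset H^0(X,\cO(dD))$ such that $W|_C=U(C_1,\dots,C_N)|_C$ for general members $C_1,\dots,C_N,C$, and
\[
u_N=\dim W-N\,r(W).
\]
\end{lemma}

\begin{proof}
The restrictions to $C$ of $U(C_1,\dots,C_N)$ and $U(C_2,\dots,C_{N+1})$ both contain that of $U(C_1,\dots,C_{N+1})$. All three have the same dimension, so they coincide. Replacing the curves one at a time, we see that $R_C=U(C_1,\dots,C_N)|_C$ does not depend on the general curves $C_i$.

Let $W$ be the sum of the spaces $U(C_1,\dots,C_N)$ over a dense open set of tuples, chosen so that each of these spaces restricts to $R_C$ for general $C$. Finitely many summands suffice, so $W|_C=R_C$ for general $C$. For general $C_i$, the map $W\to\bigoplus R_{C_i}$ has kernel $U(C_1,\dots,C_N)$. It is surjective: if we replace $C_i$ by another general curve $C_i'$, then $U(C_1,\dots,C_i',\dots,C_N)\subset W$ maps onto the $i$th summand.
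\end{proof}

\begin{lemma}\label{lem:linear}
For $t>0$ we have $\Phi(t\alpha)=D^n-tD\cdot\alpha$ if and only if $t\leq t_-$.
\end{lemma}

\begin{proof}
If $t>t_-$, then either $B=0$, or $B=D-sE$ for a suitable $E$ and small $s>0$, gives a larger value in \eqref{eq:Phi} than $B=D$.

Let $t\leq t_-$, and let $B$ attain the maximum. As $D^n-tD\cdot\alpha\geq0$, we may assume that $B$ is big. By \cite[Theorems A and B]{BFJ}, the volume is $C^1$ on the big cone, and its derivative in the direction of a prime divisor $E$ is $n\vol_{X|E}$, where $\vol_{X|E}$ is the restricted volume. The inequality
\[
n\vol_{X|E}\geq tE\cdot\alpha
\]
holds at $B$ by maximality, and at $D$ because $t\leq t_-$. The function $\vol_{X|E}^{1/(n-1)}$ is concave on the convex cone of big classes where it is positive \cite[Theorem A]{ELMNP}. So the inequality holds on the segment from $B$ to $D$. At each point of this segment, the function $B'\mapsto\vol(B')-tB'\cdot\alpha$ therefore has non-negative derivative in every pseudoeffective direction, in particular in the direction $D-B$. Hence $D$ attains the maximum as well.
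\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
(1) Every subspace $W$ satisfies $u_N\geq\dim W-N\,r(W)$. For $W=H^0(\cO(B_d))$ with $B_d$ as in (V1), we have $r(W)\leq B_d\cdot\alpha+1$. This gives the lower bound. For the upper bound, there is a stationary $N'$ with $N-r_0-1\leq N'\leq N$. Fix $0<t'<t$. As $n\geq3$, we have $n!N'\geq t'd^{n-1}$ for $d\gg0$. Lemma~\ref{lem:stationary} and Proposition~\ref{prop:key} give
\[
n!\,u_N\leq n!\,u_{N'}=n!\big(\dim W-N'r(W)\big)\leq(\Phi(t'\alpha)+\epsilon)\,d^n.
\]
Now let $t'\to t$ and $\epsilon\to0$.

(3) The first claim follows from (1). For the second, take $t_+<t'<t$ in the estimate above. By the last sentence of Proposition~\ref{prop:key}, its right-hand side can be replaced by zero.

(2) If $t>t_-$, then by (1) and Lemma~\ref{lem:linear} the kernel is too large for $\res$ to be surjective. Let $t<t_-$. We now vary the degree too, and we write $\delta(e,i)=h^0(\cO_C(eD))-r_i$, where $r_i$ is computed in degree $e$. This number is non-decreasing in $i$, so it suffices to show that $\delta(d,N)=0$.

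Choose $0<\kappa<1$ and $\epsilon>0$ with $t(1+\epsilon)<\kappa\,t_-(1-\epsilon)^{n-1}$. Put $e_0=\lceil(1-\epsilon)d\rceil$ and $N_0=\lfloor(1+\epsilon)N\rfloor$. By (1) and Lemma~\ref{lem:linear}, the sum of the $\delta(e_0,i)$ over $i<t_-e_0^{n-1}/n!$ is $o(d^n)$. Monotonicity then gives $\delta_0:=\delta(e_0,N_0)=o(d)$.

Let $g$ be the genus of $C$. Choose $j_0\geq3g$ such that $H^0(X,\cO(jD))$ maps onto $H^0(\cO_C(jD))$ for all $j\geq j_0$ and general $C$. We claim the following for $d\gg0$.

\smallskip
\emph{Suppose that $e_0\leq e\leq d$, $N\leq i\leq N_0$ and $\delta=\delta(e,i)\leq\delta_0$. Then there is an $i'$ with $i-\delta-1\leq i'\leq i$ such that $\delta(e+j,i')\leq\kappa\delta$ for all $j\geq\delta+j_0$.}
\smallskip

Indeed, some $i'$ in this range is stationary in degree $e$. Let $W$ be given by Lemma~\ref{lem:stationary}, and let $E$ be its fixed divisor. Then
\begin{equation}\label{eq:codim}
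h^0(eD)-h^0(eD-E)\leq h^0(eD)-\dim W=\sum_{l<i'}(r_l-r_{i'})\leq N_0\delta.
\end{equation}
The right-hand side is $o(d^n)$. By (V1), every limit point $E_\infty$ of the classes $E/e$ satisfies $\vol(D-E_\infty)\geq D^n$. By (V2) this gives $D^{n-1}\cdot E_\infty=0$, so $E_\infty=0$. Since $E\mapsto D^{n-1}\cdot E$ is comparable to a norm on the pseudoeffective cone, Kodaira vanishing and Riemann--Roch now give
\[
h^0(eD)-h^0(eD-E)=(1+o(1))\frac{e^{n-1}}{n!}\,nD^{n-1}\cdot E\geq(1+o(1))\frac{e_0^{n-1}}{n!}\,t_-\,E\cdot\alpha.
\]
Comparing with \eqref{eq:codim}, we find $E\cdot\alpha\leq\kappa\delta$.

A general $C$ avoids the remaining base locus of $W$. So $W|_C$ is a base point free subspace of $H^0(\cL)$, where $\cL=\cO_C(eD-E)$, and it has dimension at least $eD\cdot\alpha+1-g-\delta$. Green's lemma \cite[Theorem 4.e.1]{Green} states that $W|_C\otimes H^0(\mathcal P)\to H^0(\cL\otimes\mathcal P)$ is surjective for every line bundle $\mathcal P$ with $h^1(\mathcal P\otimes\cL^{-1})\leq\dim W|_C-2$. For $\mathcal P=\cO_C(jD)$, this $h^1$ is at most $\max\{0,2g-1+(e-j)D\cdot\alpha\}$, so the condition holds for $j\geq\delta+j_0$. As $W|_C=U(C_1,\dots,C_{i'})|_C$, we obtain $\delta(e+j,i')\leq E\cdot\alpha\leq\kappa\delta$. This proves the claim.

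Starting from $(e_0,N_0)$, apply the claim repeatedly with $j=\delta+j_0$ until $\delta=0$. The values of $\delta$ decrease geometrically, so $e$ and $i$ change in total by $O(\delta_0)=o(d)$. We thus reach a pair with $e\leq d-j_0$, $i>N$ and $\delta(e,i)=0$. A last application, with $j=d-e$, gives $\delta(d,N)=0$.

Finally, we always have $t_-\leq D^n/(D\cdot\alpha)\leq t_+$, and the first inequality is an equality exactly when \eqref{eq:criterion} holds for all $E$. In that case $\Phi(t_-\alpha)=0$ by Lemma~\ref{lem:linear}, so $t_+=t_-$.
\end{proof}

\begin{thebibliography}{ELMNP09}

\bibitem[AH00]{AH}
J. Alexander and A. Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000).

\bibitem[Bou02]{Boucksom}
S. Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002).

\bibitem[BDPP13]{BDPP}
S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

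\bibitem[BEGZ10]{BEGZ}
S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

\bibitem[BFJ09]{BFJ}
S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem[But94]{Butler}
D. C. Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. 39 (1994).

\bibitem[DMS23]{DMS}
V. Datar, R. Mete and J. Song, \emph{Minimal slopes and bubbling for complex Hessian equations}, arXiv:2312.03370.

\bibitem[DHJS24]{DHJS}
L. Devey, M. Hering, K. Jochemko and H. S\"u\ss, \emph{On the instability of syzygy bundles on toric surfaces}, arXiv:2409.04666.

\bibitem[Don01]{Donaldson}
S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. 59 (2001).

\bibitem[ELMNP09]{ELMNP}
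L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. 131 (2009).

\bibitem[ELM13]{ELM}
L. Ein, R. Lazarsfeld and Y. Mustopa, \emph{Stability of syzygy bundles on an algebraic surface}, Math. Res. Lett. 20 (2013).

\bibitem[FLM11]{FLM}
H. Fang, M. Lai and X. Ma, \emph{On a class of fully nonlinear flows in K\"ahler geometry}, J. Reine Angew. Math. 653 (2011).

\bibitem[Fle84]{Flenner}
H. Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984).

\bibitem[Gre84]{Green}
M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984).

\bibitem[HH82]{HH}
R. Hartshorne and A. Hirschowitz, \emph{Droites en position g\'en\'erale dans l'espace projectif}, Lecture Notes in Math. 961, Springer, 1982.

\bibitem[HL10]{HL}
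D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Laz04]{Lazarsfeld}
R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MS12]{MS}
E. C. Mistretta and L. Stoppino, \emph{Linear series on curves: stability and Clifford index}, Internat. J. Math. 23 (2012).

\bibitem[Mon26]{Mondal}
S. Mondal, \emph{Stability of syzygy bundles of Gieseker stable sheaves on surfaces}, arXiv:2612.40463.

\bibitem[Nen17]{Nenashev}
G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris 355 (2017).

\bibitem[Rek24]{Rekuski}
N. Rekuski, \emph{Stability of kernel sheaves associated to rank one torsion-free sheaves}, Math. Z. 307 (2024).

\bibitem[Sz\'e18]{Szekelyhidi}
G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018).

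\bibitem[TBC23]{BC}
A. Taveira Blomenhofer and A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\end{thebibliography}
\end{document}
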